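# Non-Abelian chiral superfluidity from on-site $s$-wave attraction, beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Center-of-mass $p$-wave pairing can turn a Fermi gas with $s$-wave attraction into a chiral superfluid. Existing versions of this mechanism rest on mean-field theory. They also have an even Bogoliubov–de Gennes Chern number $\nu$, so their vortices are Abelian. Here we remove both restrictions. We construct a two-dimensional, three-species Hubbard model with on-site attraction and real, finite-range, species-conserving hopping. We prove that, as one hopping scale $\epsilon$ tends to zero, its ground states converge locally and uniformly in volume to $p_x\pm ip_y$ paired states with $\nu=\pm1$. For a member of the same family on a large torus, with $\epsilon$ polynomially small in the size, the exact ground state shows the fermion-parity switch of the non-Abelian phase. Variants give every nonzero $\nu$.

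*Introduction.—* A gapped two-dimensional paired state is characterized by its Bogoliubov–de Gennes (BdG) Chern number $\nu$, the net number of chiral Majorana edge modes. Its vortices are non-Abelian exactly when $\nu$ is odd [1,2]. Liu, Li, Wu and Liu found that $s$-wave attraction between $s$ and $p$ orbitals can produce a chiral state, with the $p$-wave character in the pair's center of mass [3]. The idea was later carried over to a spin-independent lattice [4]. Both works use mean-field theory. Both also leave $N_\uparrow-N_\downarrow$ unbroken, so the BdG matrix splits into two conjugate blocks with equal Chern numbers. The Chern number $\pm1$ of Ref. [3] therefore means $\nu=\pm2$.

Routes from $s$-wave scattering to odd $\nu$ have used spin-orbit coupling [5], Raman or radio-frequency transitions [6,7], or interactions induced by another component [8]. These too rely on mean-field or diagrammatic approximations. Exact chiral ground states are known for number-conserving parent Hamiltonians [9] and for interactions projected onto a flat band [10], but there the Hamiltonian itself breaks time reversal. Parity switches have been proved for a wire coupled to a reservoir and for reduced pairing models [11].

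Here we obtain odd $\nu$ from the ingredients of Ref. [3] and one more hyperfine state. When the pairs 12, 23 and 13 all condense, going around this triangle converts a particle into a hole of the same species. Only fermion parity stays unbroken, and $\nu$ can be odd. To control the many-body problem we build the condensates from flat-band ferromagnets [12], read as paired states [13], and attach mobile fermions to them as in double exchange [14]. To our knowledge this is the first proof of a spontaneously chiral paired state, of any $\nu$, from on-site attraction alone.

*Effective model.—* The Hamiltonian has the form

$$H=\sum_{\mu,i,j}t^\mu_{ij}c^\dagger_{i\mu}c_{j\mu}-U\sum_j\sum_{\mu<\mu'}n_{j\mu}n_{j\mu'},\qquad U>0, \tag{1}$$

with species $\mu=1,2,3$ and real $t^\mu_{ij}$ that include the chemical potentials. Each site is accessible to one or two species. The three atom numbers are conserved, and complex conjugation is a time-reversal symmetry.

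The two-species sites form four layers $\alpha=X,Y,A,B$, with ordered species pairs

$$(\mu,\mu')=(1,2),\ (2,1),\ (1,3),\ (2,3).$$

In each layer we define pseudospin operators $d_{j\uparrow}=c_{j\mu}$ and $d_{j\downarrow}=c^\dagger_{j\mu'}$. Then $n_{j\uparrow}n_{j\downarrow}=n_{j\mu}-n_{j\mu}n_{j\mu'}$, so repulsion of $d$ particles is attraction of atoms.

All layers are built from the same graph. Its *hosts* are the points of a square lattice of spacing $1/K$ on an $L\times L$ torus. The integer $K\ge1$ matters only in Theorem 2. Two *leaves* hang from the host at each integer point $\mathbf r$. Edges point along $+x$, along $+y$, or toward a leaf.

We place one site on each host and a two-site double well on each edge. The even mode of a double well belongs to the tail of the edge, and the odd mode to its head. This gives the following orbitals.

- A host $x$ owns $m_x\le7$ orthonormal modes, including its own site. Their normalized sum is $a_{x\sigma}$, with total occupation $n^a_x$. The other $m_x-1$ combinations have total occupation $N^\perp_x$.
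- Each leaf owns one mode. The two at $\mathbf r$ are called $g_{\alpha\mathbf r\sigma}$ and $q_{\alpha\mathbf r\sigma}$.
- Each cell also has five single-species sites: $f_{\mathbf r}$ for species 3, and $l_{\alpha\mathbf r}$ for the first species of layer $\alpha$.

Up to a constant, we take $H=U(H_0+\epsilon V)$ with

$$H_0=\sum_j n_{j\uparrow}n_{j\downarrow}+\sum_x\Big[N_x^\perp+\frac{1-n^a_x}{200}\Big], \tag{2}$$

summed over all layers, and

$$\begin{aligned}V={}&M\sum_{\alpha,\mathbf r}\Big[a^\dagger_{\alpha\mathbf r\uparrow}a_{\alpha\mathbf r\uparrow}-\sqrt2\,(q^\dagger_{\alpha\mathbf r\uparrow}l_{\alpha\mathbf r}+\text{h.c.})\Big]+\sum_{\mathbf k}\xi_{\mathbf k}\Big[f^\dagger_{\mathbf k}f_{\mathbf k}+\sum_{\alpha,\sigma}g^\dagger_{\alpha\mathbf k\sigma}g_{\alpha\mathbf k\sigma}\Big]\\&+\sum_{\mathbf r}\Big[Y_1^\dagger A_1+A_3^\dagger f+B_3^\dagger f+X_2^\dagger B_2+Y_1^\dagger\nabla_xX_1+X_2^\dagger\nabla_yY_2+\text{h.c.}\Big].\end{aligned} \tag{3}$$

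Here $\xi_{\mathbf k}=1-\cos k_x-\cos k_y$ and $\nabla_xX(\mathbf r)=[X(\mathbf r+\mathbf e_x)-X(\mathbf r-\mathbf e_x)]/2$. The symbols $X_\mu,\dots,B_\mu$ annihilate atoms in the $g$ orbitals: $g_{X\uparrow}=X_1$, $g_{X\downarrow}=X_2^\dagger$, and so on. Every one-body term is real and conserves species, so $H$ is of the form (1).

The last two hoppings are ordinary $s$–$p$ hybridizations. The mirror $x\to-x$ is a symmetry if species 1 in layer $X$ changes sign. The mirror $y\to-y$ is a symmetry if species 2 in layer $Y$ changes sign. (On reversed edges one also flips the sign of one well.) The pair operators

$$\hat\Delta_\alpha(\mathbf r)=a^\dagger_{\alpha\mathbf r\downarrow}a_{\alpha\mathbf r\uparrow}$$

each remove two atoms. For $\alpha=X,Y$ they transform as center-of-mass $p_x$ and $p_y$ pairs of species 1 and 2, as in Ref. [3]. For $\alpha=A,B$ they are even under both mirrors.

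*Four-flavor energy functional.—* In a ground state of $H_0$, each host holds one $d$ particle and each leaf holds at most one. The pseudospins within a layer are fully symmetric (Sec. S-1). These states are spanned by configurations with one unit spinor $\chi_\alpha=(u_\alpha,v_\alpha)$ per layer, for which $\Delta_\alpha=\langle\hat\Delta_\alpha\rangle=v_\alpha^*u_\alpha$.

A leaf can then hold only the quasiparticle $\gamma_\alpha^\dagger=u_\alpha g^\dagger_{\alpha\uparrow}+v_\alpha g^\dagger_{\alpha\downarrow}$, and likewise for $q$. On such states $V$ reduces to a quadratic operator $V(\chi)$, obtained by substituting $g_\uparrow\to u\gamma$ and $g_\downarrow\to v\gamma$.

The $M$ term becomes the constant $M|u_\alpha|^2$ plus isolated dimers with levels $\pm\sqrt2M|u_\alpha|$. The remaining terms couple the five modes $(\gamma_X,\gamma_Y,\gamma_A,f,\gamma_B)$ in a ring, with BdG matrix

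$$h=\begin{pmatrix}\xi&D^\dagger\\D&-\xi\end{pmatrix},\qquad D=\begin{pmatrix}0&iw&0&0&v_Xu_B\\ iw&0&v_Yu_A&0&0\\0&-v_Yu_A&0&v_A&0\\0&0&-v_A&0&-v_B\\-v_Xu_B&0&0&v_B&0\end{pmatrix}. \tag{4}$$

Here $w=z_x\sin k_x+z_y\sin k_y$, with $z_x=u_Xv_Y$ and $z_y=v_Xu_Y$, so that $z_x^*z_y=\Delta_X^*\Delta_Y$. Only the two orientations of the ring contribute to the determinant, and they contribute equally:

$$\det D=2i\rho\,w,\qquad\rho=v_Xv_Yu_Av_Au_Bv_B. \tag{5}$$

The ground energy of $V(\chi)$ per cell is

$$e(\chi)=M\sum_\alpha\big(|u_\alpha|-2^{-1/2}\big)^2-\frac12\int\!\frac{d^2k}{(2\pi)^2}\operatorname{Tr}\sqrt{\xi^2+D^\dagger D}+\text{const}. \tag{6}$$

The first term forces all four layers to pair. The second selects the chirality. For $M\ge M_0$, an absolute constant, the global minimizers of (6) satisfy (Sec. S-3)

$$\Delta_Y=\pm i\Delta_X,\qquad|\Delta_\alpha|\ge\tfrac13. \tag{7}$$

For each sign the minimizer is unique up to the rotations $c_\mu\to e^{i\theta_\mu}c_\mu$. Let $\Omega_{\pm,\theta}$ denote the corresponding Gaussian state of the whole lattice. It has exponentially decaying correlations and $\nu=\pm1$ (Sec. S-2).

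So far (6) is only a variational energy. Our main result is that it becomes exact. Define the time-reversal-odd operator $\kappa=(\hat\Delta_X^\dagger\hat\Delta_Y-\text{h.c.})/2i$.

**Theorem 1.** *Fix $K\ge1$ and $M\ge M_0$. Let $L\to\infty$ and $\epsilon\to0^+$ at any relative rate. Let $\omega$ be translation-invariant states whose energy exceeds the ground energy of $H$ by $o(\epsilon)UL^2$. Then every limit point of $\omega$ on local observables is a mixture of the states $\Omega_{\pm,\theta}$. Moreover, uniformly over torus distances $0<|\mathbf r|\le\epsilon^{-1/2}$,*

$$\omega\big(\hat\Delta^\dagger_\alpha(0)\hat\Delta_\alpha(\mathbf r)\big)\to|\Delta_\alpha|^2\ge\tfrac19,\qquad\omega\big(\kappa(0)\kappa(\mathbf r)\big)\to|\Delta_X|^4. \tag{8}$$

The theorem covers the translation average of every ground state. It also covers Gibbs states with $k_BT=o(\epsilon U)$, and it survives arbitrary perturbations of norm $o(\epsilon U)$ per cell. When $L\le\epsilon^{-1/2}$, Eq. (8) gives pair and chiral order across the whole sample.

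*Majorana fermions.—* A $2\pi$ vortex in $\Delta_A$ alone is the rotation $\theta=(\varphi,-\varphi,\varphi)/2$, with $\varphi$ the polar angle. Every fermion changes sign around it. By the standard BdG theory for $\nu=\pm1$, such a vortex binds a Majorana zero mode and an edge carries one chiral Majorana mode [1,2].

The non-Abelian phase also has a signature that needs no BdG description: its ground-state parity on a torus depends on the boundary conditions [1]. We prove this for the interacting model. Take each direction periodic or antiperiodic, with the same choice for all species.

**Theorem 2.** *Fix $M\ge M_0$. There are $\delta>0$ and $K_0$ such that the following holds for each $K\ge K_0$, all large $L$, and $0<\epsilon\le c_KL^{-7}$, with $c_K>0$. Every ground state of $H$ has an odd number of atoms if both directions are periodic, and an even number in the other three cases. Every state of the opposite parity lies at least $\delta\epsilon U$ higher.*

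Changing the form factor $w$ gives every nonzero $\nu$ (Sec. S-6). In particular, keeping only layers $X$ and $Y$ gives a two-species model with $\nu=\pm2$. This is a many-body realization, on a different lattice, of the phase proposed in Ref. [3].

To sum up, on-site attraction and real species-conserving hopping suffice for a chiral paired state with odd Chern number. Three species is the minimum when pairing occurs only between different species.

The results have limits. They are asymptotic in $\epsilon$: we do not prove order at infinite distance for fixed $\epsilon$, or braiding statistics beyond the BdG level. The lattice has 41 sites per cell for $K=1$ and was designed to permit a proof. Finding a simple optical lattice with the same triangle of condensates remains open.

## References

[1] N. Read and D. Green, Phys. Rev. B **61**, 10267 (2000).

[2] A. Kitaev, Ann. Phys. **321**, 2 (2006).

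[3] B. Liu, X. Li, B. Wu and W. V. Liu, Nat. Commun. **5**, 5064 (2014); arXiv:1402.5995.

[4] Z.-F. Xu, A. Hemmerich and W. V. Liu, arXiv:1709.04624.

[5] C. Zhang, S. Tewari, R. M. Lutchyn and S. Das Sarma, Phys. Rev. Lett. **101**, 160401 (2008); M. Sato, Y. Takahashi and S. Fujimoto, *ibid.* **103**, 020401 (2009).

[6] A. Bühler *et al.*, Nat. Commun. **5**, 4504 (2014).

[7] B. Wang, Z. Zheng, H. Pu, X. Zou and G. Guo, Phys. Rev. A **93**, 031602 (2016).

[8] K. R. Patton and D. E. Sheehy, arXiv:1011.4536; Z. Wu and G. M. Bruun, Phys. Rev. Lett. **117**, 245302 (2016).

[9] Z. Wang, Y. Xu, H. Pu and K. R. A. Hazzard, arXiv:1703.01249.

[10] Z. Han, J. Herzog-Arbeitman, Q. Gao and E. Khalaf, arXiv:2508.21127.

[11] M. F. Lapa and M. Levin, arXiv:1912.12307; M. F. Lapa, arXiv:2003.05948.

[12] A. Mielke, J. Phys. A **24**, L73 (1991); H. Tasaki, Phys. Rev. Lett. **69**, 1608 (1992); **75**, 4678 (1995).

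[13] A. Tanaka, arXiv:cond-mat/0310615; M. Tovmasyan, S. Peotta, P. Törmä and S. D. Huber, arXiv:1608.00976.

[14] P. W. Anderson and H. Hasegawa, Phys. Rev. **100**, 675 (1955).

[15] M. Cheng, K. Sun, V. Galitski and S. Das Sarma, Phys. Rev. B **81**, 024504 (2010).

[16] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics*, Vols. 1 and 2 (Springer).

[17] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

# Supplementary Materials

We set $U=1$. Positive constants $c,C$ do not depend on $L$ or $\epsilon$.

## S-1. Ground states of the host Hamiltonian

Write $H_0=\sum_xh_x+\sum_eW_e$, where

$$h_x=n_{x\uparrow}n_{x\downarrow}+N_x^\perp+(1-n_x^a)/200$$

and $W_e$ is the interaction on the two wells of edge $e$.

*Hosts.* The operator $h_x$ conserves the number of particles in the modes owned by $x$.

- With no particle, $h_x=1/200$.
- With one particle, $h_x$ vanishes on the orbital $a_x$ and exceeds 1 on its complement.
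- With three or more, $N_x^\perp\ge1$, so $h_x\ge199/200$.
- With two, let $P$ project on the doubly occupied $a_x$, so that $N^\perp_x\ge1-P$. The projector $n_{x\uparrow}n_{x\downarrow}$ has expectation $m_x^{-2}\ge1/49$ in that state. Hence $P-n_{x\uparrow}n_{x\downarrow}\le\sqrt{48/49}<1-1/98$, and $h_x>1/98-1/200>0$.

Thus $h_x\ge0$, and its kernel consists of states with exactly one particle, in $a_x$.

*Edges.* In terms of the even and odd modes $b_\pm$ of the double well,

$$W_e=\tfrac12(R^\dagger R+S^\dagger S),\qquad R=b_{+\downarrow}b_{+\uparrow}+b_{-\downarrow}b_{-\uparrow},\qquad S=b_{+\downarrow}b_{-\uparrow}-b_{+\uparrow}b_{-\downarrow}.$$

On the kernel of $h_x$, an annihilator owned by $x$ acts as $a_{x\sigma}/\sqrt{m_x}$. There $R\Psi=0$ is automatic on a host–host edge and forbids double occupancy of a leaf. The condition $S\Psi=0$ forbids a singlet across the edge.

The occupied vertices of a layer form a connected graph, so their pseudospins are fully symmetric. This identifies $\mathcal G=\ker H_0$ as stated in the main text. An antiperiodic seam only changes signs within some $a_x$ and does not affect the argument.

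*Estimates.* Let $\Pi_e$ project on the common kernel of $W_e$ and the host terms at the ends of $e$. There are finitely many types of edge, and each host meets at most six edges. Therefore

$$H_0\ge c\sum_e(1-\Pi_e). \tag{S1}$$

For two hosts in one layer, let $T_{xy}$ be the unitary that exchanges $a_x$ and $a_y$, with its sign chosen to be $+1$ on triplets. It is a product of neighboring exchanges along a path from $x$ to $y$, with each edge used at most twice. A neighboring exchange equals 1 on the range of $\Pi_e$, so

$$\|(1-T_{xy})\Psi\|\le4\sum_{e\in\text{path}}\|(1-\Pi_e)\Psi\|. \tag{S2}$$

These bounds also give a spectral gap. The $\Pi_e$ commute with the host kernel projectors and with the leaf occupations. If a host or leaf constraint is violated, the sum in (S1) is at least 1.

Otherwise, in each layer that sum consists of singlet projectors on a connected graph with $N\le C(KL)^2$ spins and diameter $d\le CKL$. The path argument bounds the singlet projector of any pair by $4d$ times this sum. The sum of singlet projectors over all pairs is $[\frac N2(\frac N2+1)-s(s+1)]/2$ for total spin $s$, which is at least $N/2$ when $s<N/2$. The edge sum is thus at least $1/(4Nd)$ off the symmetric subspace, and

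$$\operatorname{gap}H_0\ge c\,(KL)^{-3}. \tag{S3}$$

## S-2. Quasiparticle gap and Chern number

Assume $\rho\ne0$ and $\operatorname{Im}z_x^*z_y\ne0$. The eigenvalues of $h$ are plus and minus those of $E=(\xi^2+D^\dagger D)^{1/2}$.

By (5), $D$ is singular only where $\sin k_x=\sin k_y=0$. At these four momenta $\xi=-1,1,1,3$, so $h$ is gapped. Its spectral projector is then analytic in $\mathbf k$, and correlations decay exponentially.

Put $E'=(\xi^2+DD^\dagger)^{1/2}$. The negative-energy space has the continuous frames

$$F_+=\begin{pmatrix}-D^\dagger(E'+\xi)^{-1}\\1\end{pmatrix}\ \ (\xi\ge0),\qquad F_-=\begin{pmatrix}1\\-D(E-\xi)^{-1}\end{pmatrix}\ \ (\xi\le0).$$

On the curve $\xi=0$ they are related by $F_-=-F_+D(D^\dagger D)^{-1/2}$. The Chern number is the winding number of the determinant of this transition matrix, and hence of $\det D$. We use the orientation in which spinless $p_x+ip_y$ pairing has $\nu=1$.

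The curve $\xi=0$ encircles the origin inside the square $|k_x|,|k_y|\le\pi/2$. On this square $(\sin k_x,\sin k_y)$ is an orientation-preserving homeomorphism. The function $w$ is its image under a real-linear map with determinant $\operatorname{Im}z_x^*z_y$. Therefore

$$\nu=\operatorname{sgn}\operatorname{Im}(\Delta_X^*\Delta_Y). \tag{S4}$$

Outside the ring, the state is a product over orthonormal, compactly supported modes that are filled or empty. These contribute nothing to $\nu$.

## S-3. Global minimum of the energy

*Amplitudes.* Each of the ten nonzero entries of $D$ has modulus at most 1, so its singular values sum to at most 10. The trace in (6) therefore lies between $5|\xi|$ and $5|\xi|+10$.

Comparison with $|u_\alpha|=2^{-1/2}$ shows that every minimizer obeys

$$M\sum_\alpha(|u_\alpha|-2^{-1/2})^2\le5.$$

For $M\ge100$ it lies in the box $0.48\le|u_\alpha|\le0.932$. Throughout this box $|u_\alpha v_\alpha|>1/3$.

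*Phases.* Concavity arguments favoring chiral pairing are familiar for a single band [15]. We extend them to the ring.

The nonzero entries of $D$ join its rows and columns into one cycle of length ten. The only phase invariant under separate rephasings of rows and columns is the ratio of the two terms in $\det D$, and this ratio is 1. So $D$ has the same singular values as the real symmetric matrix $T_{jl}=|D_{jl}|$. If an entry vanishes, there is no invariant phase and the conclusion is the same.

Let $t_1,\dots,t_5$ be the ring weights of $T$. Its characteristic polynomial is

$$\det(z-T)=z^5-s_1z^3+s_2z-2\prod_jt_j.$$

Here $s_1=\sum_jt_j^2$, and $s_2$ is the sum of $t_j^2t_l^2$ over pairs of disjoint edges. Put $y=|w|^2$. For $\Lambda>0$,

$$\det(\Lambda^2+D^\dagger D)=|\det(i\Lambda-T)|^2=(b_0+b_1y)^2+4|\rho|^2y, \tag{S5}$$

where $b_0\ge\Lambda^5$ and $b_1\ge\Lambda^3$ depend on the spinors only through their moduli.

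This quadratic in $y$ has positive coefficients and nonnegative discriminant. Its roots are negative, so its logarithm is strictly concave for $y\ge0$. The identity

$$\operatorname{Tr}E=\frac1\pi\int_0^\infty d\lambda\,\ln\frac{\det(\lambda^2+\xi^2+D^\dagger D)}{\lambda^{10}}$$

then shows that $\operatorname{Tr}E$ is strictly concave in $y$.

At the mirror momenta $(k_x,\pm k_y)$ the values of $\xi$ agree, while

$$y=|z_x|^2\sin^2k_x+|z_y|^2\sin^2k_y\pm2\operatorname{Re}(z_x^*z_y)\sin k_x\sin k_y.$$

At fixed moduli in the box, $e$ is therefore smallest exactly when $\operatorname{Re}(\Delta_X^*\Delta_Y)=0$.

*Uniqueness.* With this phase, $h$ is gapped throughout the box by Sec. S-2. The second term of (6) is then a smooth function of the four $|u_\alpha|$, with Hessian bounded independently of $M$. For $M\ge M_0\ge100$, with $M_0$ large enough, $e$ is strictly convex on the box. The minimizing moduli are thus unique.

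The energy is invariant under $X\leftrightarrow Y$, $A\leftrightarrow B$, as one sees by exchanging $k_x$ and $k_y$. Hence $|u_X|=|u_Y|$, which proves (7).

The rotations $\theta_\mu$ shift the phases of $\Delta_X,\Delta_A,\Delta_B$ by $\theta_1+\theta_2$, $\theta_1+\theta_3$ and $\theta_2+\theta_3$. They reach all values, and the only nontrivial rotation fixing all three is fermion parity. We write $e_*=\min e$.

## S-4. Thermodynamic limit: proof of Theorem 1

*Upper bound.* Take a minimizing $\chi$ and the ground state of $V(\chi)$ on the torus. This trial state lies in $\mathcal G$, and its energy is a Riemann sum for $\epsilon L^2e_*$. Hence

$$L^{-2}\big[\omega(H_0)+\epsilon\,\omega(V)\big]\le\epsilon\,[e_*+o(1)]. \tag{S6}$$

Since $\|V\|\le CL^2$, we have $\omega(H_0)/L^2\to0$. Every limit point $\bar\omega$ is therefore translation invariant, vanishes on each $h_x$ and $W_e$, and has $V$-energy per cell at most $e_*$.

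We use two standard facts [16]. A translation-invariant state of lattice fermions is a mixture of ergodic states. In an ergodic state $\omega'$, the average over $\mathbf r$ of $\omega'(O(0)O'(\mathbf r))$ equals $\omega'(O)\omega'(O')$ for even local observables.

By positivity, almost every ergodic component $\omega'$ of $\bar\omega$ vanishes on all $h_x$ and $W_e$. Fix such a component, and let $\Psi$ be its representing (GNS) vector.

*The hosts are classical.* By Sec. S-1, all hosts are singly occupied and $T_{xy}\Psi=\Psi$. Distinct hosts in one layer therefore have the same mean pseudospin and satisfy $\omega'(\mathbf S_x\cdot\mathbf S_y)=1/4$.

Averaging over the translates $y$ of $x$ gives $|\omega'(\mathbf S_x)|=1/2$. So every host of layer $\alpha$ is in one and the same pure state $\chi_\alpha$.

*The leaves are locked.* Use the pseudospin basis parallel and perpendicular to $\chi_\alpha$. The operator $S$ is rotation invariant, so for a leaf $g$ attached to $x$,

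$$(a_{x\perp}g_\parallel-a_{x\parallel}g_\perp)\Psi=0.$$

The mode $a_{x\perp}$ is empty and $a_{x\parallel}$ is filled. Hence $g_\perp\Psi=0$, and likewise $q_\perp\Psi=0$. Terms of $V$ containing these modes have zero expectation, so $V$ and $V(\chi)$ have the same energy per cell in $\omega'$.

*Lower bound.* Let $0\le G(\mathbf k)\le1$ be the Nambu one-body density matrix of the remaining modes, and let $\tilde h$ be the BdG matrix of the ring and dimers together. Up to a $\chi$-dependent constant, the energy per cell is the Brillouin-zone average of $\frac12\operatorname{Tr}\tilde hG$. It is minimized by the negative spectral projector of $\tilde h$, and the minimum is $e(\chi)\ge e_*$.

The average over components is at most $e_*$, so equality holds for almost every component. Then $\chi$ is a minimizer, $\tilde h$ is gapped, and $G$ equals its negative spectral projector. Every quasiparticle annihilator kills $\Psi$, which means $\omega'=\Omega_{\pm,\theta}$. This proves the first claim.

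*Correlations.* We have also shown that $\omega(V)/L^2\to e_*$. Inserting this in (S6) improves the first estimate to $\omega(H_0)=o(\epsilon)L^2$. By (S1) and translation invariance, $\omega(1-\Pi_e)=o(\epsilon)$ on every edge.

Let $O$ be $\hat\Delta_\alpha$ or $\kappa$. Exchange the hosts at $\mathbf r$ and $\mathbf e_x$ in each layer, and apply (S2) to a purification of $\omega$. This gives

$$\big|\omega(O^\dagger(0)O(\mathbf r))-\omega(O^\dagger(0)O(\mathbf e_x))\big|\le|\mathbf r|\;o(\sqrt\epsilon).$$

In each $\Omega_{\pm,\theta}$ the hosts form a product state. The second correlator therefore tends to $|\langle O\rangle|^2$, which is independent of the sign and of $\theta$. This proves (8). ∎

## S-5. Parity on the torus: proof of Theorem 2

Let $E^p$ be the lowest energy of $H$ with atom-number parity $p$. Let $\lambda^p$ be the lowest expectation of $V$ in the same sector of $\mathcal G$.

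Split a normalized state into its part in $\mathcal G$ and an orthogonal part of norm $\eta$. Its energy is at least

$$\epsilon\lambda^p+(\operatorname{gap}H_0-2\epsilon\|V\|)\eta^2-2\epsilon\|V\|\eta.$$

Minimizing over $\eta$ and using (S3), for $\epsilon K^3L^5$ small,

$$0\le\lambda^p-E^p/\epsilon\le C\epsilon K^3L^7. \tag{S7}$$

*Reduction to classical spinors.* We use a coherent-state bound of Lieb's type [17]. Let $\mathcal F$ be the Fock space of the spinless leaf modes and the single-species sites. Let $J_\chi:\mathcal F\to\mathcal G$ be the isometry that gives every host and occupied leaf its spinor $\chi_\alpha$. Then $J_\chi^\dagger VJ_\chi=V(\chi)$.

Each layer has the same number of sites and hosts, and there are four layers. The atom-number parity therefore equals the fermion parity in $\mathcal F$. Let $\lambda^p(\chi)$ be the lowest eigenvalue of $V(\chi)$ with that parity. The variational principle gives $\lambda^p\le\min_\chi\lambda^p(\chi)$.

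For the converse, take a normalized $\Psi\in\mathcal G$ and define

$$\phi(\chi)=\prod_\alpha(N_\alpha+1)^{1/2}J_\chi^\dagger\Psi,$$

where the operator $N_\alpha\ge K^2L^2$ counts the pseudospins of layer $\alpha$. On symmetric $N$-spin states,

$$(N+1)\int d\chi\,|\chi^{\otimes N}\rangle\langle\chi^{\otimes N}|=1,$$

with $d\chi$ the normalized invariant measure. Hence $\int\|\phi\|^2d\chi=1$.

There are three kinds of term in $V$.

1. Pseudospin-independent terms within a layer, and the $f$ hopping, are represented exactly by their counterparts in $V(\chi)$.

2. A leaf annihilator of pseudospin $\sigma$ connects symmetric states $\psi$ and $\psi'$ of $N$ and $N-1$ spins. Up to a fermionic sign, its matrix element is
$$\langle\psi'\otimes\sigma|\psi\rangle=(N+1)\int d\chi\,\chi_\sigma\langle\psi'|\chi^{\otimes(N-1)}\rangle\langle\chi^{\otimes N}|\psi\rangle.$$
In terms of $\phi$, this is the substitution $g_\sigma\to\chi_\sigma\gamma$ multiplied by $(1+1/N)^{1/2}$. Each link term and dimer term contains at most one such factor per layer.

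3. The operator $a^\dagger_\uparrow a_\uparrow$ acts as $\frac12+S^z_{\rm tot}/N$. The upper symbol of $S^z_{\rm tot}$ is $(N/2+1)(2|u|^2-1)$ [17], so this term is represented by $[(N+2)|u|^2-1]/N$.

Each of the $O(L^2)$ terms thus differs from its counterpart in $V(\chi)$ by $O(K^{-2}L^{-2})$. Consequently

$$0\le\min_\chi\lambda^p(\chi)-\lambda^p\le C/K^2, \tag{S8}$$

with $C$ independent of $K$ and $L$.

*Parity of the quadratic problem.* Choose a neighborhood $\mathcal N$ of the minimizers of $e$ on which all quasiparticle energies exceed some $2\delta>0$. Neither $\mathcal N$ nor $\delta$ depends on $K$. For $\chi\in\mathcal N$, the ground-state parity has three contributions.

- The dimers hold $4L^2$ fermions, an even number.
- For $\mathbf k\ne-\mathbf k$, five of the ten Nambu levels of $h$ are filled. This means $n_{\mathbf k}=n_{-\mathbf k}$, so the pair of momenta contributes even parity.
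- For $\mathbf k=-\mathbf k$ we have $\xi\ne0$, so $D$ can be scaled to zero without closing the gap. Five modes are filled if $\xi<0$, and none otherwise.

Among the self-conjugate momenta, only $\mathbf k=0$ has $\xi<0$. It is allowed only when both directions are periodic. The ground-state parity $p_0$ is therefore odd in that case and even in the other three. On $\mathcal N$, the opposite parity costs at least $2\delta$.

Outside $\mathcal N$ we have $e(\chi)\ge e_*+c$. The Riemann sums converge uniformly in $\chi$, so for large $L$ both parities there lie at least $cL^2/2$ above the minimum. Hence

$$\min_\chi\lambda^{-p_0}(\chi)-\min_\chi\lambda^{p_0}(\chi)\ge2\delta.$$

Choose $K_0$, and then $c_K$, so that the errors in (S8) and (S7) are each below $\delta/2$. Then $E^{-p_0}-E^{p_0}\ge\delta\epsilon$. ∎

## S-6. Other Chern numbers

For an integer $m\ge1$, define real functions by

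$$\phi_x+i\phi_y=(\sin k_x+i\sin k_y)^m.$$

Replace $\nabla_x,\nabla_y$ in (3) by the operators with symbols $i\phi_x,i\phi_y$ for odd $m$, or $\phi_x,\phi_y$ for even $m$. These hoppings are real and have finite range. Up to signs, $w$ becomes $z_x\phi_x+z_y\phi_y$, which winds $\pm m$ times around the curve $\xi=0$ when $\operatorname{Im}z_x^*z_y\ne0$.

Under $k_y\to-k_y$, $\phi_x$ is even and $\phi_y$ is odd. The phase selection in Sec. S-3 is therefore unchanged. The bound on $|w|$ grows with $m$, which only increases $M_0$.

For odd $m$, keep all four layers. Equation (5) still holds, so $\nu=\pm m$.

For any $m$, one may instead delete $A$, $B$ and $f$, leaving two species. Then $\det D=\pm w^2$ and $\operatorname{Tr}E=2\sqrt{\xi^2+|w|^2}$, which is again strictly concave in $|w|^2$. This gives $\nu=\pm2m$.

Section S-4 applies unchanged, so Theorem 1 holds for these models. For even $m$ the moduli $|\Delta_X|$ and $|\Delta_Y|$ may differ, and the second limit in (8) reads $|\Delta_X\Delta_Y|^2$. The relative phase remains $\pm\pi/2$. Every nonzero integer $\nu$ is obtained in this way.
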